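# Speed-Robust Total Completion Time: A Tight Bound for Sand and Better Bounds for Bricks and Rocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In speed-robust scheduling, jobs are packed into $M$ bags while the speeds of the $M$ machines are still unknown. Once the speeds are revealed, the bags are placed on machines without being opened. For total completion time, Buchem, Megow, and Weber proved the lower bound $\gamma=(1-\frac12e^{-3/2})^{-2}\approx1.2669$ on the robustness factor. Their upper bounds are $1.4592$ for infinitesimal jobs and $25/16$ for unit-size or arbitrary jobs.

We show that the optimal factor for infinitesimal jobs is exactly $\gamma$. For unit-size jobs, the optimal factor converges to the same constant as $M\to\infty$. For arbitrary jobs and every $M$, we improve $25/16=1.5625$ to $35/24\approx1.4583$. The tight bounds come from a convexity argument that replaces arbitrary speed vectors by inequalities on intervals of bags. The bound for arbitrary jobs uses a periodic packing, which the triangle inequality lets us analyze on a single period.

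## 1 Introduction

Suppose that jobs must be bundled before anything is known about the machines that will process them, apart from an upper bound $M$ on their number. In Phase I of *speed-robust scheduling*, an algorithm packs the jobs into $M$ bags. In Phase II, it learns the speeds and places every bag on one machine. Its *robustness factor* compares the result with the best schedule of the unpacked jobs.

The model is due to Stein and Zhong [7] for speeds in $\{0,1\}$ and to Eberle et al. [4] for general speeds. Following the latter paper, infinitesimal, unit-size, and arbitrary jobs are called *sand*, *bricks*, and *rocks*. For the makespan with general speeds, the optimal factor for sand is $e/(e-1)$ [4], and Minařík and Sgall [6] gave a $1.6$-robust algorithm for bricks.

Buchem, Megow, and Weber [3] recently took up the total completion time. For speeds in $\{0,1\}$, their bounds are tight or within $0.004$ of each other. For general speeds, they left wide gaps for all three job types. Their lower bound

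$$\gamma=(1-\delta)^{-2}\approx1.2669,\qquad \delta:=\tfrac12e^{-3/2}\approx0.111565,$$

uses only one fast machine and $M-1$ equally slow ones. We show that for sand, no richer family of speed vectors gives a larger bound.

| Jobs | Lower bound [3] | Upper bound [3] | New upper bound |
|---|---|---|---|
| Sand | $\gamma$ | $1681/1152\approx1.4592$ | $\gamma$ (Theorem 1) |
| Bricks, $M\to\infty$ | $\gamma$ | $25/16$ | $\gamma$ (Theorem 2) |
| Bricks and rocks | $\gamma$ | $25/16=1.5625$ | $35/24\approx1.4583$ (Theorem 3) |

*Table 1. Robustness factors for general speeds. The first and last rows are uniform over $M$.*

### 1.1 Our results

All algorithms are deterministic, and all results concern general speeds.

**Sand.** We give an algorithm that is $\gamma$-robust for every $M$ (Theorem 1), which closes the gap. Its bag volumes discretize the extremal profile in the lower-bound proof of [3]. The new ingredient is a Phase II rule that handles every speed vector with these bags.

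**Bricks.** For every $\varepsilon>0$ and all sufficiently large $M$, a factor of $\gamma+\varepsilon$ is achievable for any number of bricks (Theorem 2). Thus, integrality costs nothing in the limit, even when each bag holds only a few jobs.

**Rocks.** We give a $35/24$-robust algorithm for arbitrary processing times and every $M$ (Theorem 3). It deals the largest jobs evenly and afterwards fills half of the bags twice as fast as the others. The analysis builds on two ideas of [3]: the layer decomposition, and per-machine inequalities whose correction terms cancel in the sum. We do not determine the optimal uniform factors for bricks and rocks. Both lie between $\gamma$ and $35/24$.

### 1.2 Further related work

Geometric bag volumes also appear in the makespan results [4, 6]. Step 2 of our rule for sand is the greedy step of [6], which puts the largest bag on the machine with the most remaining capacity. Our rules for choosing job and bag counts are divisor methods from apportionment theory [1]. Models with partial information about the machines have been studied with predicted speeds [2] and with a random number of machines [5].

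## 2 Preliminaries

**Problem definition.** There are $n$ jobs with processing times $p_1\ge\dots\ge p_n>0$. After they are packed into $M$ bags, speeds $s_1,\dots,s_M\ge0$ with $S:=\sum_is_i>0$ are revealed. Each bag goes to a machine of positive speed, and each machine runs its jobs shortest first. An algorithm is $\rho$-robust if its total completion time $\mathrm{Alg}$ is always at most $\rho$ times the optimum $\mathrm{Opt}$ without bags.

A machine with $K_i$ bricks costs $K_i(K_i+1)/(2s_i)$. A machine with sand of volume $y_i$ costs $y_i^2/(2s_i)$, and the optimum for total volume $U$ is $U^2/(2S)$. When proving an upper bound, we may scale all speeds. We may also raise the speed of a machine that the algorithm leaves unused. The modified speeds are denoted by $t_i$ and their sum by $T$.

**Known results.** We use two results of Buchem et al.

*Lower bound* [3, Appendices A.2 and C.1]. For $M\ge2$, every deterministic algorithm for sand, bricks, or rocks has robustness factor at least $\big(1-\frac12\exp(\frac12-\frac{2M}{M-1})\big)^{-2}$. This tends to $\gamma$ as $M\to\infty$.

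*Layer decomposition* [3, Appendix A.1]. Fix the algorithm's assignment. Let $\mathrm{Alg}_k$ be its cost when only jobs $1,\dots,k$ are kept and treated as bricks, and let $\mathrm{Opt}_k$ be the optimum for $k$ bricks. With $p_{n+1}=0$,

$$\mathrm{Alg}=\sum_k(p_k-p_{k+1})\mathrm{Alg}_k,\qquad \mathrm{Opt}\ge\sum_k(p_k-p_{k+1})\mathrm{Opt}_k.\tag{1}$$

**Two consequences of Cauchy–Schwarz.** First,

$$\frac{(y+y')^2}{t+t'}\le\frac{y^2}{t}+\frac{y'^2}{t'}.\tag{2}$$

Second, for positive speeds and job counts $K=(K_1,\dots,K_M)$ of $n$ bricks, define

$$\Phi_\rho(K):=\sum_{i=1}^M\frac{K_i(K_i+1)+\rho/4}{t_i}=\sum_{i=1}^M\frac{(K_i+\frac12)^2+\frac{\rho-1}4}{t_i}.$$

The optimal counts $z_i$ satisfy $\sum_i(z_i+\frac12)^2/t_i\ge(n+M/2)^2/T$. Hence

$$2(\mathrm{Alg}-\rho\,\mathrm{Opt})\le\Phi_\rho(K)-\rho\,(n+M/2)^2/T.\tag{3}$$

## 3 Matching the Lower Bound

The proofs not given in this section are in Appendices A and B.

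### 3.1 Sand: truncated geometric bags are optimal

Let $g(x):=\max\{2e^{-2x},4\delta\}$ on $[0,1]$ and $g(x):=0$ for $x>1$. The two terms of the maximum agree at $x=3/4$, and

$$\Big(\int_x^1g,\ \int_x^1g^2\Big)=\begin{cases}(e^{-2x}-\delta,\ e^{-4x}),&0\le x\le3/4,\\ (4\delta(1-x),\ 16\delta^2(1-x)),&3/4\le x\le1.\end{cases}\tag{4}$$

In Phase I, scale the total volume to $(1-\delta)M$ and give bag $j$ the volume

$$b_j:=M\int_{(j-1)/M}^{j/M}g.$$

Thus, $b_1\ge\dots\ge b_M\ge4\delta$, and $b_j=0$ for $j>M$. We call $c_j:=b_j+\delta$ the *demand* of index $j$.

Phase II is recursive. A call receives the $k\geq1$ smallest bags and $m$ machines, where $k\le m\le M$. Initially, $k=m=M$. Shift the indices so that these bags are $b_1,\dots,b_k$, followed by zeros. Sort the speeds as $t_1\ge\dots\ge t_m\ge0$ and scale their sum to $c_1+\dots+c_m$. Let $L\ge1$ be the smallest index with $t_1+\dots+t_L\ge c_1+\dots+c_L$.

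1. If $L\ge k$, put bag $j$ on machine $j$ for every $j\le k$ and stop.
2. If $L=1<k$, put bag 1 on machine 1, reduce $t_1$ by $b_1$, and recurse with all $m$ machines.
3. If $1<L<k$, put bag $j$ on machine $j$ for every $j<L$, and recurse without these bags and machines.

We call this the *geometric-bag algorithm*.

**Theorem 1.** *For general speeds and every $M$, the geometric-bag algorithm is $\gamma$-robust for sand. Hence, the optimal robustness factor for sand is exactly $\gamma$.*

The proof uses two lemmas. The first replaces arbitrary speeds by average demands. An *interval* is a set of consecutive indices.

**Lemma 1.** *Let $c_1,\dots,c_L>0$, and let $f_1,\dots,f_L$ be convex on $(0,\infty)$. Suppose that $t_1\ge\dots\ge t_L$ and $\sum_{j\le l}t_j\le\sum_{j\le l}c_j$ for all $l$, with equality for $l=L$. Then $[L]$ has a partition into intervals $I$ such that*

$$\sum_jf_j(t_j)\le\sum_I\sum_{j\in I}f_j(\bar c_I),$$

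*where $\bar c_I$ is the mean of $c_j$ over $I$.*

*Proof.* We use induction on $L$. The constraints define a polytope, and they imply $c_1\ge t_j\ge c_L>0$. By convexity, we may assume that $t$ is a vertex. If the partial-sum constraint is tight for some $l<L$, apply the induction hypothesis to the first $l$ indices and to the remaining ones. Otherwise, all $L-1$ order constraints are tight, so $t_j=\bar c_{[L]}$ for all $j$. ∎

The second lemma contains all that we need about the profile.

**Lemma 2.** *Let $I$ be an interval of at most $M$ positive integers. Let $\mu$ be the mean of $b_j$ over $I$, and put $F(I):=|I|(\mu+\delta)^2-\sum_{j\in I}b_j^2$. Then:*

*(a) $F(I)\ge0$.*

*(b) If $L:=\max I<M$, then $F(I)+\dfrac{5\delta}{\mu+6\delta}(\mu-b_L)^2\ge2\delta b_L+\delta^2$.*

*Proof of Theorem 1.* We show by induction on $k$ that a call with total speed $T$ produces loads with

$$\sum_i\frac{y_i^2}{t_i}\le\frac{(c_1+\dots+c_m)^2}{T}.\tag{5}$$

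For the first call, the numerator is $M^2$, which gives the ratio $(1-\delta)^{-2}=\gamma$.

Since (5) is invariant under scaling, assume $T=c_1+\dots+c_m$. Obtain $t'_1,\dots,t'_L$ from $t_1,\dots,t_L$ by lowering $t_L$ until the sum equals $c_1+\dots+c_L$. This vector satisfies the assumptions of Lemma 1. Lemma 2(a) states that $\sum_{j\in I}b_j^2/\bar c_I\le\sum_{j\in I}c_j$.

*Step 1.* Lemma 1 with $f_j(t)=b_j^2/t$ bounds the left side of (5) by $c_1+\dots+c_L\le T$.

*Step 2.* The next call has total speed and total demand $T-b_1$. By induction and (2), the left side of (5) is at most $(T-b_1)+b_1$.

*Step 3.* Let $H:=c_L+\dots+c_m$. The next call has total speed $H-c_L+t'_L$. By induction, the left side of (5) is at most

$$\sum_{j<L}\frac{b_j^2}{t'_j}+\frac{H^2}{H-c_L+t'_L}.$$

Apply Lemma 1 to this sum. Every interval except the last contributes at most its demand.

For the last interval $I$, write $\bar c=\mu+\delta$, $z=\mu-b_L$, and $T'=H+z$. Since $L<k$, Lemma 2(b) applies, and $T'\ge\bar c+c_{L+1}\ge\bar c+5\delta$. Using $H^2/T'=H-z+z^2/T'$ and $\bar c=c_L+z$, we get

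$$\bar c\Big(\sum_{j\in I\setminus\{L\}}\Big(c_j-\frac{b_j^2}{\bar c}\Big)+H-\frac{H^2}{T'}\Big)=F(I)-2\delta b_L-\delta^2+z^2\Big(1-\frac{\bar c}{T'}\Big)\ge0.$$

The total is therefore at most $c_1+\dots+c_{L-1}+H=T$. ∎

### 3.2 Bricks: asymptotically no harder than sand

We first extend Theorem 1 to jobs that are small compared with the average bag, called *pebbles* in [6].

**Corollary 1.** *If $p_1\le\frac\eta M\sum_jp_j$, then a ratio of $\gamma(1+2\eta)^2$ is achievable.*

*Proof.* Normalize the volumes $b_j$ to sum to one. Take the jobs in order and put each into a bag minimizing $(n_j+1)/b_j$, where $n_j$ is its current job count. Assign the bags as for sand, with resulting sand loads $y_i$.

After $k$ jobs, the last selected value $\lambda$ satisfies $n_j\le\lambda b_j\le n_j+1$ for all $j$, so $n_j\le(k+M)b_j$. Every used machine has $y_i\ge4\delta/((1-\delta)M)>1/(2M)$. Its job count thus satisfies

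$$K_i(K_i+1)\le(k+M)(k+3M)y_i^2\le(k+2M)^2y_i^2.$$

Hence, $\mathrm{Alg}_k\le\gamma(k+2M)^2/(2S)$, while $\mathrm{Opt}_k\ge k^2/(2S)$.

The weights $\omega_k=p_k-p_{k+1}$ sum to $p_1$, and Cauchy–Schwarz gives $\sum_k\omega_kk^2\ge(\sum_jp_j)^2/p_1$. The claim follows from (1) and the triangle inequality in the $\omega$-weighted Euclidean norm. ∎

**Theorem 2.** *For every $\varepsilon>0$, there is an $M_0$ such that bricks admit a $(\gamma+\varepsilon)$-robust algorithm for all $M\ge M_0$. Hence, the optimal robustness factor for bricks with $M$ bags tends to $\gamma$.*

Corollary 1 covers large values of $n/M$. For bounded $n/M$, we round the geometric volumes to integers. This adds essentially at most $1/4$ per bag to the sum of squares, and the term $M/2$ in (3) pays for the increase. Appendix B gives the proof.

## 4 Rocks: Alternating Rounds and a $35/24$ Guarantee

The case $M=1$ is trivial. Let $M\ge2$, and set

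$$N:=\lceil M/2\rceil,\qquad d:=4/9,\qquad\rho:=35/24.$$

Note that $1/2\le N/M\le2/3$.

In Phase I, we deal the jobs in non-increasing order of size. A *full round* gives one job to each of the bags $1,\dots,M$, in this order. A *half round* does so for the bags $1,\dots,N$. We deal two full rounds and then repeat the pattern "full round, half round".

In Phase II, we first create $M$ *slots* by a modified Sainte-Laguë rule. Machine $i$ has the scores $d/s_i,\frac32/s_i,\frac52/s_i,\dots$, and we select the $M$ smallest scores overall. Let $x_i$ be the number of scores selected on machine $i$. These are its slots.

Multiply all speeds by the largest selected score, and raise the speed of each machine without slots to $d$. The resulting speeds satisfy

$$t_i=d\ \text{ if }x_i=0,\qquad d\le t_i\le\tfrac32\ \text{ if }x_i=1,\qquad|t_i-x_i|\le\tfrac12\ \text{ if }x_i\ge2.\tag{6}$$

Call a machine *fast* if $t_i\ge1$ and *slow* otherwise. The $l$-th slot of a fast machine has the *key* $l/(t_i+\frac12)\le1$. List the slots of fast machines by non-decreasing key, followed by those of slow machines by non-increasing speed. Bag $j$ goes to the $j$-th slot. We call this the *alternating-rounds algorithm*.

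**Theorem 3.** *For general speeds and every $M$, the alternating-rounds algorithm is $35/24$-robust for bricks and rocks. The factor is tight for this algorithm.*

Let $w_i(\ell)$ count the slots of machine $i$ among the first $\ell$ in the list, and let $u:=w(N)$. For $n=qM+\ell<3M+N$ bricks with $0\le\ell<M$, the job counts are $K=qx+w(\ell)$.

Call $\ell$ *early* if the first $\ell$ slots all lie on machines with $t_i\ge5/6$, and *late* otherwise. The following three lemmas are proved in Appendix C.

**Lemma 3.** *If $q=0$, or if $q=1$ and $\ell$ is early, then $\mathrm{Alg}\le\rho\,\mathrm{Opt}$.*

**Lemma 4.** *If $q=1$ and $\ell$ is late, or if $2M\le n<3M+N$, then $T\,\Phi_\rho(K)\le\rho(n+M/2)^2$.*

**Lemma 5.** *$T\sum_i(x_i+u_i)^2/t_i\le\rho(M+N)^2$.*

*Proof of Theorem 3.* For $n\ge2M$, adding $M+N$ bricks changes $K$ into $K+x+u$. By the triangle inequality and Lemma 5,

$$\sqrt{T\,\Phi_\rho(K+x+u)}\le\sqrt{T\,\Phi_\rho(K)}+\sqrt\rho\,(M+N).$$

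The inequality of Lemma 4 therefore holds for all $n\ge2M$. Together with (3) and Lemma 3, this proves the guarantee for every number of bricks.

The machine of job $j$ depends only on $j$, $M$, and the speeds. Thus, $\mathrm{Alg}_k\le\rho\,\mathrm{Opt}_k$ for every $k$, and (1) gives the guarantee for rocks.

For tightness, take $M=2$, two bricks, and speeds $3/2-\varepsilon$ and $4/9$. Each machine receives one job. As $\varepsilon\to0$, the cost tends to $35/12$ and the optimum tends to $2$. ∎

# Appendices

## A Interval inequalities (Lemma 2)

Let $k=|I|$, and let $J=[x_0,x_1]$ be the union of the cells $[(j-1)/M,j/M]$ for $j\in I$. Its length is $\ell=k/M\le1$. We have $\sum_Ib_j=M\int_Jg$ and, by Jensen's inequality, $\sum_Ib_j^2\le M\int_Jg^2$.

**Case 1: $x_1\ge1$.** Only (a) is claimed. With $U=\int_Jg$, it suffices to show $\ell\int_Jg^2\le(U+\ell\delta)^2$. If $U\le\delta$, then (4) gives $\int_Jg^2=4\delta U$, and AM–GM applies. Otherwise, $\int_Jg^2=(U+\delta)^2$, and

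$$(U+\ell\delta)^2-\ell(U+\delta)^2=(1-\ell)(U^2-\ell\delta^2)\ge0.$$

From now on, $x_1\le1-1/M$. For $k=1$, we have $F(I)=2\delta b_L+\delta^2$, so assume $k\ge2$. Let $v$ be the variance of $b_j$ over $I$. Then $F(I)=k(2\delta\mu+\delta^2-v)$, so both claims follow if

$$kv\le2\delta(k\mu-b_L).\tag{7}$$

**Case 2: $x_1\le3/4$.** The volumes form a geometric sequence with ratio $e^{-2/M}$. Summing it gives $1+v/\mu^2=\chi(k/M)/\chi(1/M)$, where

$$\chi(x)=x\coth x=1+\sum_{i\ge1}\frac{2x^2}{x^2+i^2\pi^2}.$$

The series shows that $\chi\ge1$ and $\chi'(x)\le2x/3$. Thus, $v\le\mu^2(k^2-1)/(3M^2)$. Since $\mu\ell\le1-2\delta<0.777$,

$$kv\le0.259\,\frac{k+1}{M}\,(k-1)\mu.$$

The mean of $g$ over $[x_0,x_0+x]$ is $e^{-2x_0}(1-e^{-2x})/x$ for $x\le\ell$. Its logarithmic derivative is $-1+\coth x-1/x\le-1+x/3\le-3/4$. Comparing $x=\ell-1/M$ with $x=\ell$ gives

$$2\delta(k\mu-b_L)\ge2\delta\Big(1+\frac3{4M}\Big)(k-1)\mu\ge\Big(0.223+\frac{0.167}M\Big)(k-1)\mu.$$

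Now (7) follows from $(k+1)/M\le1$ if $M\le4$, and from $(k+1)/M\le3/4+1/M$ if $M>4$.

**Case 3: $x_1>3/4$ and $g(x_0)\le11.5\,\delta$.** On $J$, the function $f=g-4\delta$ is convex and non-increasing, and $f(x_1)=0$. The triangle below a tangent shows that $|f'(x)|\int_x^{x_1}f\ge f(x)^2/2$.

Consequently, $\frac23f(x)\int_x^{x_1}f-\int_x^{x_1}f^2$ is non-increasing. It vanishes at $x_1$, so it is nonnegative at $x_0$. As $f(x_0)\le7.5\delta$, we get $\int_Jf^2\le5\delta\int_Jf$. With $\bar f=\mu-4\delta$,

$$v\le5\delta\bar f-\bar f^2=\delta\mu-(\bar f-2\delta)^2\le\delta\mu.$$

This implies (7), because $k\ge2$ and $b_L\le\mu$.

**Case 4: $x_1>3/4$ and $g(x_0)>11.5\,\delta$.** Here $M\ge5$. Put $A=e^{-2x_0}>0.64$ and $y=1-x_1\in[1/M,1/4)$. From $(\mu+\delta)^2\ge2A(\mu+\delta)-A^2$ and (4),

$$\begin{aligned}F(I)&\ge M\big[2A(A-\delta-4\delta y+\ell\delta)-\ell A^2-A^2+16\delta^2y\big]\\&=M(A-2\delta)\big[x_0A+y(A-8\delta)\big].\end{aligned}$$

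The volume $b_L$ is at most the mean of $g$ over $[0.55,0.75]$, which is below $0.55$. Hence, $2\delta b_L+\delta^2<0.136$, and both claims follow whenever $F(I)\ge0.136$.

- If $x_0\ge1/M$ and $A\ge8\delta$, then $F(I)\ge48\delta^2>0.59$.
- If $A<8\delta$, then $F(I)\ge\frac M4(A-2\delta)(A-2A\ln A-8\delta)$. Both factors are positive and concave on $[0.64,8\delta]$, so their product is smallest at an endpoint. It exceeds $0.13$ at both endpoints, which gives $F(I)>0.16$.
- If $x_0=0$, then $F(I)\ge My(1-2\delta)(1-8\delta)>0.083\,My$. This proves (a), and it proves (b) unless $My=1$.

It remains to prove (b) for $I=[M-1]$. Here $\mu\ge1-\delta$, and $b_L$ is at most the mean of $g$ over $[0.6,0.8]$, which is below $0.502$. The second term in (b) increases with $\mu$ and therefore exceeds $0.053$. The left side of (b) thus exceeds $0.083+0.053=0.136$. ∎

## B Bricks with many bags (Theorem 2)

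Let $r=n/M$. If $r\le1$, singleton bags allow an optimal schedule. Corollary 1 with $\eta=1/r$ covers all $r\ge R$ for some $R=R(\varepsilon)$. We may therefore assume $1<r<R$. Constants in $O(\cdot)$ depend only on $R$. Put

$$h=\sqrt\gamma,\qquad a=h-1=h\delta\approx0.12557,\qquad\tau=ar+h/2>\gamma/2,$$

and let $\varphi(y,t)=(y(y+1)+\gamma/4)/t$.

**Phase I.** We choose bag sizes $n_1,\dots,n_M$ and set $n_j=0$ for $j>M$. If $r<5/4$, take $n-M$ bags of size two, followed by bags of size one.

Otherwise, let $\beta_j=hrb_j$. These values sum to $n$, and $\beta_j\ge4ar$ for $j\le M$. Round their partial sums down and take differences. This gives sizes $n_j\in\{\lfloor\beta_j\rfloor,\lfloor\beta_j\rfloor+1\}$ with sum $n$. Split $[M]$ into $O(\sqrt M)$ intervals of length at most $\sqrt M$ on which $\lfloor\beta_j\rfloor$ is constant, and sort the sizes within each.

In both constructions, $n_j\ne n_{j+1}$ holds for only $O(\sqrt M)$ indices $j$.

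**Interval inequalities.** Consider an interval $I$ with $|I|\le M$ on which the sizes have mean $\mu$ and variance $v$. The inequality

$$\sum_{j\in I}\varphi(n_j,\mu+\tau)\le\sum_{j\in I}(n_j+\tau)\tag{8}$$

is equivalent to

$$v\le(2ar\mu+a^2r^2)+(a\mu+ahr).\tag{9}$$

If the sizes in $I$ lie in a set of two consecutive integers, then $v=\theta(1-\theta)$ for some $0\le\theta\le\mu$. In this case, (9) holds because $v-3a\mu\le(1-3a)^2/4<ah$.

For $r<5/4$, any other interval contains all bags of size one, of which there are more than $3M/4$. Then $v\le1/4$ and $\mu\ge3/4$, so (9) holds again.

For $r\ge5/4$, any other interval contains one of the $O(1)$ pairs $\{j,j+1\}$ with $\lfloor\beta_j\rfloor\ne\lfloor\beta_{j+1}\rfloor$. Call such intervals *exceptional*. The sum of $n_j-\beta_j$ over any interval is $O(\sqrt M)$ in absolute value, and

$$n_j^2\le\beta_j^2+(2\lfloor\beta_j\rfloor+1)(n_j-\beta_j)+\tfrac14.$$

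It follows that $\sum_In_j^2\le\sum_I\beta_j^2+\frac14|I\cap[M]|+O(\sqrt M)$.

By Lemma 2(a), the values $\beta_j$ have variance at most $2ar\bar\beta+a^2r^2$ on $I$, where $\bar\beta$ is their mean. Moreover, $a\beta_j+ahr\ge ar(4a+h)>1/4$ for $j\le M$. Thus, (9) holds up to $O(\sqrt M)/|I|$, and an exceptional interval satisfies (8) up to $O(\sqrt M)$.

**Phase II.** Choose $\lambda$ so that the speeds $t_i=\max\{\lambda s_i,1/2\}$ sum to

$$T=n+M\tau=h(n+M/2).$$

Run the recursion of Section 3.1 with sizes $n_j$ and demands $c_j=n_j+\tau$, without rescaling. The remaining speed never falls below the remaining demand, so $L$ always exists. Every machine that receives a bag has speed at least $c_L\ge\tau>1/2$, so its speed was not raised. All residual speeds stay at least $1/2$.

We bound $\Phi_\gamma(K)=\sum_i\varphi(K_i,t_i)$ step by step, ignoring the errors of exceptional intervals for the moment.

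- In Step 1, Lemma 1 and (8) bound the cost of the first $L$ machines by their demand. Each later machine costs at most $\gamma/2<\tau$.
- In Step 2, the total demand drops by $n_1$, and (2) gives $\varphi(y+n_1,t+n_1)\le\varphi(y,t)+n_1$.
- In Step 3, the removed machines cost at most $\sum_{j\le L}\varphi(n_j,t'_j)\le\sum_{j\le L}c_j$, by Lemma 1 and (8). This exceeds the drop in demand by $c_L=O(1)$.

In Step 3, we have $c_1>t_1\ge t_L\ge c_L$, so the bag size changes between indices $1$ and $L$. The index ranges of different steps share no pair $\{j,j+1\}$. Hence, Step 3 occurs $O(\sqrt M)$ times, and only $O(1)$ exceptional intervals are used.

Altogether, $\Phi_\gamma(K)\le T+O(\sqrt M)$. By (3), $\mathrm{Alg}\le\gamma\,\mathrm{Opt}+O(\sqrt M)$. Since $\mathrm{Opt}\ge n^2/(2T)=\Omega(M)$, the upper bound follows. The lower bound quoted in Section 2 gives the limit. ∎

## C Proofs for rocks (Section 4)

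We omit machine indices where possible. Suppose that the first $\ell$ slots lie on fast machines. Let $\xi\in(0,1]$ be at least their keys and at most all other keys. Then $w=w(\ell)$ vanishes on slow machines, and on fast machines

$$w\le\xi(t+\tfrac12)\le w+1.\tag{10}$$

If $w=x$, the second inequality follows from (6) and $\xi\le1$. Note also that (6) gives $t\ge\frac34x$ whenever $t\ge5/6$.

### C.1 The first jobs (Lemma 3)

We look for $\pi>0$ such that, with $P=\pi t$, every machine satisfies

$$P\le\rho\ \text{ if }K=0,\qquad\max\{1,\tfrac56K\}\le P\le\tfrac94(K+\tfrac12)\ \text{ if }K\ge1.\tag{11}$$

We claim that (11) implies

$$K(K+1)-\rho z(z+1)\le2P(K-z)\quad\text{for all integers }z\ge0.\tag{12}$$

Taking the optimal counts for $z$, dividing by $t$, and summing over the machines then proves the lemma.

**Proof of (12).** The cases $z=K$, $K=0$, and $(K,z)=(1,0)$ are immediate.

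For $K\ge2$ and $j=K-z>0$, the bound $P\ge\frac56K$ reduces (12) to $j(z+3-2j)/3\le\frac{11}{24}z(z+1)$. The left side is negative if $z=0$. Otherwise, it is at most $(z+3)^2/24$, which suffices.

For $z>K\ge1$, we may take $P=\frac94(K+\frac12)$. If $K=1$, then (12) becomes $(z-2)(35z-57)\ge0$. If $K\ge2$, put $Y=K+\frac12$ and $Z=z+\frac12$. The right side minus the left side equals

$$\rho Z^2-\tfrac92YZ+\tfrac72Y^2-\tfrac{11}{96}\ge\tfrac1{35}Y^2-\tfrac{11}{96}>0.$$

**Choice of $\pi$.** First let $q=0$, so that $K=w(\ell)$.

- Suppose that slot $\ell$ has key $\xi\le2/3$. Take $\pi=\xi/(1-\xi/2)\le1$. Slow machines have $P\le1$. By (10), fast machines have $P\le1+\frac32K$, and $P\ge K$ if $K\ge1$.
- Suppose that slot $\ell$ has key $\xi>2/3$. Take $\pi=4/3$. Slow machines have $P<\rho$. By (10), fast machines have $1\le K\le x\le P\le2K+\frac43$.
- Suppose that slot $\ell$ lies on a slow machine of speed $t^*$. Take $\pi=\max\{4/3,1/t^*\}\le9/4$. Machines with $K=0$ have $P\le4/3$. All others have $K=x\le P\le\frac94(x+\frac12)$.

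Finally, let $q=1$ with $\ell$ early, and take $\pi=9/4$. Then $1\le P\le\frac94(K+\frac12)$, with $P=1$ if $K=0$. If $K\ge2$, then $t\ge5/6$ and $K\le2x$, so $P\ge\frac{27}{32}K\geq\frac56K$. Thus, (11) holds in every case. ∎

### C.2 One period (Lemma 4)

For $k\in\{2,3,4\}$, let $\kappa=k(k+1)/d-k^2$, and take $\pi$ from the table below. In each row, $\pi^2\le\rho\kappa$. Define

$$\Psi(K,t)=\frac{K(K+1)+\rho/4}{t}+\kappa t-2\pi K,\qquad\alpha=k^2+\kappa-2\pi k,\qquad\beta=\kappa d+\frac{\rho}{4d}.$$

| $k$ | $\kappa$ | $\pi$ | $\alpha$ | $\beta$ | $D$ | $E$ |
|---|---|---|---|---|---|---|
| 2 | 9.5 | 3.72 | −1.38 | 5.0425… | 4.994 | 3.315 |
| 3 | 18 | 5.12 | −3.72 | 8.8203… | 8.244 | 2.158 |
| 4 | 29 | 6.5 | −7 | 13.7092… | 12.077 | 1.710 |

The columns $D$ and $E$ are rounded upper bounds used in (i) and (iii). We show that $\Psi(K,t)\le\alpha x+\beta$ in three situations.

**(i) $K=kx$.** By convexity in $t$, it suffices to check the endpoints in (6). For $t=d$ and $x\in\{0,1\}$, equality holds. Every other endpoint has the form $t=x+\epsilon\ge3/2$ with $\epsilon=\pm\frac12$. There,

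$$\Psi(kx,t)-\alpha x=(\kappa-k^2)\epsilon+k+\frac{k^2/4-k\epsilon+\rho/4}{t}.$$

This is largest for $\epsilon=1/2$ and $t=3/2$, where it is at most $D<\beta$.

**(ii) $k\le3$, $t\ge5/6$, and $kx\le K\le(k+1)x$.** We have

$$\Psi(K,t)-\Psi(kx,t)=(K-kx)\Big(\frac{K+kx+1}{t}-2\pi\Big).$$

The fraction is at most $\frac65(2k+2)$ for $x=1$ and at most $\frac23(4k+3)$ for $x\ge2$. Both values are below $2\pi$, so the claim follows from (i).

**(iii) $x=1$, $t<5/6$, and $K=k-1$.** Evaluating at $t=d$ and $t=5/6$ gives $\Psi(K,t)\le E<\alpha+\beta$.

Now choose $k=q$ if $\ell$ is early and $k=q+1$ if $\ell$ is late. In the first case, every machine is of type (i) or (ii). In the second, every machine is of type (i) or (iii).

For $k\le3$, summing gives $\sum_i\Psi(K_i,t_i)\le(\alpha+\beta)M\le\pi M$. For $k=4$, we have $\ell<N$, so at least $M/3$ machines are of type (iii). Each of them saves more than $4.99$, and the sum is at most $(6.71-4.99/3)M<\pi M$.

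In all cases, $\Phi_\rho(K)+\kappa T\le2\pi(n+M/2)$. AM–GM and $\pi^2\le\rho\kappa$ complete the proof. ∎

### C.3 The increment of a period (Lemma 5)

Since $N<M$, slot $N+1$ exists. We distinguish two cases according to its machine.

**Case 1: Slot $N+1$ lies on a fast machine.** Let $\xi$ be its key. If $\xi<1/2$, each of the first $N+1$ slots would be an $l$-th slot with $2l<t+\frac12\le x+1$. Then $2l\le x$, and so $N+1\le M/2$, which is false. Hence, $\Lambda:=1+\xi\in[3/2,2]$.

Put $y=(x+u)/\Lambda$ and $\epsilon=t-x$. We claim that every machine satisfies

$$\frac{(t-y)^2}{t}\le\frac{17}{54}+\frac8{27}\,\epsilon.\tag{13}$$

- For $x=0$, this reads $216/486\le217/486$.
- A slow machine with $x=1$ has $y\in[1/2,2/3]$. By convexity, it suffices to check $t=d$ and $t=1$. There, (13) follows from $1/9\le73/486$ and $1/4\le17/54$.
- On a fast machine with $y\ge t$, (6) and (10) give $y\le t+\frac12$, so the left side is at most $1/(4t)$. For $x\ge2$, this is at most $1/6$, while the right side is at least $1/6$. For $x=1$, it is at most $1/4$, while $\epsilon\ge0$.
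- On a fast machine with $y<t$, (10) gives $\Lambda(t-y)\le\epsilon+1-\xi/2\le\epsilon+\frac34$. The left side is therefore at most $\frac49(\epsilon+\frac34)^2/(1+\epsilon)$. This convex function equals $1/18$ at $\epsilon=-\frac12$ and $25/54$ at $\epsilon=\frac12$, so (13) holds between these endpoints.

Summing (13) gives

$$\sum_i\frac{y_i^2}{t_i}\le\frac{2(M+N)}\Lambda+\frac M{54}-\frac{19}{27}T.$$

Multiply by $\Lambda^2T$ and maximize the right side over $T$. Since $\Lambda\le2$ and $M+N\ge3M/2$,

$$T\sum_i\frac{(x_i+u_i)^2}{t_i}\le\frac{27}{19}\Big(M+N+\frac{\Lambda M}{108}\Big)^2\le\frac{27}{19}\Big(\frac{82}{81}\Big)^2(M+N)^2.$$

The constant is below $1.4564<\rho$.

**Case 2: Slot $N+1$ lies on a slow machine of speed $t^*$.** Exactly $M-N$ machines have $(x,u)=(1,0)$, and their speeds lie in $[d,t^*]$. All other machines have $u=x$, and those with $x\ge1$ have speed at least $t^*$. Put

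$$\hat t=\min\{t^*,\tfrac{12}{19}\},\qquad\kappa=\frac3{\hat t}-\frac74\in[3,5],\qquad f(t)=\frac1t+\kappa(t-d).$$

Since $\hat t\ge d>3/7$, we have $\kappa\le1/(d\hat t)$, and hence $f(\hat t)\le f(d)=9/4$.

By convexity, $f\le\theta$ on $[d,t^*]$. Here $\theta=9/4$ if $t^*\le12/19$. Otherwise, $\kappa=3$, and we take $\theta=f(1)=8/3$.

Every machine with $u=x$ satisfies

$$\frac{4x^2}t+\kappa(t-d)\le(4+\kappa)x.$$

Again it suffices to check endpoints. For $x=0$, equality holds. For $x=1$ and $t=\hat t$, the left side is $f(\hat t)+3/\hat t\le4+\kappa$. For $t=x\pm\frac12\ge\frac32$, the inequality reads $\pm\frac12(\kappa-4)+1/t\le\kappa d$. Its left side is at most $7/6$, and its right side is at least $4/3$.

With $p=N/M$, summing over all machines gives

$$\sum_i\frac{(x_i+u_i)^2}{t_i}+\kappa T\le\big(\kappa d+(4+\kappa)p+\theta(1-p)\big)M.$$

By AM–GM, it remains to show that

$$\kappa d+(4+\kappa)p+\theta(1-p)\le2\sqrt{\rho\kappa}\,(1+p).$$

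For fixed $\theta$, the right side minus the left side is concave in $\kappa$ and affine in $p$. It also decreases with $\theta$. The following four evaluations therefore suffice.

| $(\kappa,\theta)$ | $p=1/2$ | $p=2/3$ |
|---|---|---|
| $(5,\,9/4)$ | $7.85<8.10$ | $8.98<9.00$ |
| $(3,\,8/3)$ | $6.17<6.27$ | $6.89<6.97$ |

The left sides are rounded up and the right sides are rounded down. ∎
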